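# Typical representations of depth zero: a short proof by crossing one wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mondal and Nadimpalli classified the typical representations of a hyperspecial subgroup for depth-zero components of split classical groups, when the residue field has more than five elements. We give a short proof with no case distinctions. It consists of a dimension count in a finite reductive group and the choice of a generic segment in the building. The same argument shows that, for every connected reductive group and every residue field, a representation of a maximal compact or parahoric subgroup that is typical for a depth-zero component has depth zero.

## 1. Introduction

Let $F$ be a non-Archimedean local field with ring of integers $\mathfrak o$ and residue field of order $q$. Let $G$ be the group of $F$-points of a connected reductive $F$-group. All representations are smooth and complex.

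An irreducible representation of $G$ *belongs to* the inertial class $\mathfrak s=[M,\sigma]_G$ if it is a subquotient of $i_P^G(\sigma\otimes\chi)$ for some unramified character $\chi$ of $M$. Here $P$ is a parabolic subgroup with Levi factor $M$, and $\sigma$ is irreducible and supercuspidal. An irreducible representation $\tau$ of a compact open subgroup is *$\mathfrak s$-typical* if every irreducible representation of $G$ containing $\tau$ belongs to $\mathfrak s$. A superscript $+$ denotes the pro-unipotent radical of a parahoric subgroup.

We give a new proof of the main theorem of Mondal and Nadimpalli.

**Theorem A** ([MN, Theorem 1.1]). *Let $G$ be a split symplectic or special orthogonal group, and let $q>5$. Let $\mathfrak s=[M,\sigma]_G$, where $M$ is a Levi factor of a proper parabolic subgroup $P$. Let $K_M\subset M$ and $K\subset G$ be hyperspecial maximal compact subgroups with $K_M\subset K$. Suppose that $\sigma^{K_M^+}\neq0$, and let $\tau_M$ be an irreducible $K_M$-subrepresentation of this space, inflated to $P(1)=(P\cap K)K^+$. Then the $\mathfrak s$-typical representations of $K$ are exactly the irreducible subrepresentations of $\operatorname{Ind}_{P(1)}^K\tau_M$.*

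### Previous results

Typical representations were classified by Henniart for $\mathrm{GL}_2$ [H], by Paškūnas for supercuspidal classes of $\mathrm{GL}_n$ [P], and by Nadimpalli for depth-zero classes of $\mathrm{GL}_n$ [N]. Latham treated depth-zero supercuspidal classes of general groups [L1]. Later work concerns tame supercuspidal classes [LN] and the constituents of induced types [L2].

The only proof of Theorem A that I know of is the original one. It starts from the supercuspidal case and the main theorem of [N]. It then introduces two families of compact subgroups, checks normality statements by block matrix computations, and applies Clifford theory. Its core is a case-by-case study of stabilisers of bilinear forms and linear maps, one case of which needs $q>5$.

### What is new

Our proof uses none of those results or computations. We deduce Theorem A from the following statement, which we prove directly. Write $G_x$ for the parahoric subgroup at a point $x$ of the reduced Bruhat–Tits building $\mathcal B$ of $G$.

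**Theorem B.** *Let $G$ and $q$ be arbitrary. Let $x\in\mathcal B$, and let $K$ be a compact subgroup of $G$ that contains $G_x$ and fixes $x$. If an irreducible representation $\tau$ of $K$ is typical for a depth-zero inertial class, then $\tau$ is trivial on $G_x^+$.*

Every parahoric subgroup and every maximal compact subgroup is such a $K$. To my knowledge, Theorem B is new in this generality. It yields Theorem A for **every split reductive group** when $q\geq4$. It does so for $q=2,3$ as well, provided that the vertex of $K$ lies in the apartment of a maximal split torus of $M$. The supplementary Theorem 1.2 of [MN], on certain principal series of positive depth, is a separate statement and is not treated here.

The idea is to move towards $x$ along a generic segment, so that walls are crossed one at a time. If the fixed vectors of $\tau$ disappeared at a wall, Lemma 1 would produce a cuspidal representation on that wall. This would place $\tau$ in a second inertial class, supported on a larger Levi subgroup.

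Step 1 in §4 adapts the argument of Paškūnas and Latham for supercuspidal classes. For $\mathrm{GL}_2$, comparing the deep $K$-types of principal series with those of supercuspidal representations goes back to Casselman [C] and Henniart [H]. The new ingredients are Lemma 1 and Steps 2 and 3.

## 2. Standard facts

A *finite reductive group* is the group of rational points of a connected reductive group over a finite field. A representation of it, possibly reducible or zero, is *cuspidal* if the unipotent radical of each proper parabolic subgroup has no nonzero fixed vector. The *corank* of a parabolic subgroup, or of its Levi factor, is the amount by which the relative semisimple rank drops. Thus maximal proper parabolic subgroups are those of corank one.

For $y\in\mathcal B$, let $\mathsf G_y=G_y/G_y^+$, a finite reductive group. Let $\dim y$ be the dimension of the facet containing $y$. The groups $G_y$ and $G_y^+$ depend only on that facet. Write $y\preceq y'$ if $y$ lies in the closure of the facet of $y'$. This holds for all $y'$ sufficiently close to $y$.

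We use two facts from Bruhat–Tits theory ([BT]; see also [T, §3] and [MP, §3]).

**(B1)** If $y\preceq y'$, then $G_y^+\subset G_{y'}^+\subset G_{y'}\subset G_y$. The group $G_{y'}/G_y^+$ is a parabolic subgroup of $\mathsf G_y$ of corank $\dim y'-\dim y$. Its unipotent radical is $G_{y'}^+/G_y^+$ and its Levi quotient is $\mathsf G_{y'}$. Every parabolic subgroup of $\mathsf G_y$ arises in this way.

**(B2)** Any two facets lie in a common apartment. For $y$ in a given apartment, $G_y$ is generated by a subgroup independent of $y$ and the affine root groups $U_a$ with $a(y)\geq0$. If $a(y)>0$, then $U_a\subset G_y^+$.

We also use the Bernstein decomposition [B] and the basic theory of depth-zero types, due to Moy–Prasad and Morris. For $y$ in the apartment of a maximal split torus $S$, let $L_y\supset S$ be the Levi subgroup whose roots are those constant along the facet of $y$. It has corank $\dim y$. The group $L_y\cap G_y$ is a maximal parahoric subgroup of $L_y$ with reductive quotient $\mathsf G_y$.

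**(D1)** If $\mathfrak s=[M,\sigma]_G$ has depth zero, meaning that $\sigma$ does, then every irreducible $\pi$ belonging to $\mathfrak s$ has $\pi^{G_y^+}\neq0$ for some $y$ [MP, Theorem 5.2].

**(D2)** Let $\pi$ be irreducible, and suppose that $\pi^{G_y^+}$ contains an irreducible cuspidal representation $\gamma$ of $\mathsf G_y$. Then $\pi$ belongs to a class $[L_y,\sigma']_G$, where $\sigma'$ contains the inflation of $\gamma$ to $L_y\cap G_y$ ([MP, Theorem 6.11], [Mo, Theorem 4.8]).

**(D3)** If moreover $y$ is a vertex, then $\pi$ is compactly induced from an irreducible representation of the normaliser of $G_y$ that contains $\gamma$ [MP, Proposition 6.6].

Induced representations consist of functions with $f(hg)=h\cdot f(g)$, acted on by right translation. For a compact group $H$, we write $e_H$ for averaging over $H$.

## 3. A lemma on finite groups

Let $\mathsf P=\mathsf M\mathsf U$ and $\bar{\mathsf P}=\mathsf M\bar{\mathsf U}$ be opposite parabolic subgroups of a finite reductive group $\mathsf G$. Let $\rho$ be a finite-dimensional representation of $\mathsf P$, not necessarily trivial on $\mathsf U$. Since $\mathsf P\cap\bar{\mathsf U}=1$, each vector $v$ of $\rho$ defines a function $p\bar u\mapsto\rho(p)v$ on $\mathsf P\bar{\mathsf U}$. Extension by zero gives an $\mathsf M$-equivariant embedding

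$$\rho|_{\mathsf M}\hookrightarrow(\operatorname{Ind}_{\mathsf P}^{\mathsf G}\rho)^{\bar{\mathsf U}}.\tag{1}$$

Its image consists of all $\bar{\mathsf U}$-fixed functions supported on $\mathsf P\bar{\mathsf U}$.

**Lemma 1.** *Suppose that $\mathsf P$ has corank one, that $\rho\neq0$, that $\rho|_{\mathsf M}$ is cuspidal, and that $\rho^{\mathsf U}=0$. Then $R=\operatorname{Ind}_{\mathsf P}^{\mathsf G}\rho$ has an irreducible cuspidal constituent.*

*Proof.* Let $\mathsf Q$ be a proper parabolic subgroup with unipotent radical $\mathsf N$. Suppose that $f\in R^{\mathsf N}$ and $f(g)\neq0$. Any two parabolic subgroups share a maximal split torus. So, after changing $g$ within $\mathsf Pg$, we may assume that $\mathsf Q'=g\mathsf Qg^{-1}$ contains a maximal split torus of $\mathsf M$. Put $\mathsf N'=g\mathsf Ng^{-1}$. Then $\mathsf M\cap\mathsf Q'$ is a parabolic subgroup of $\mathsf M$ with unipotent radical $\mathsf M\cap\mathsf N'$.

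The nonzero vector $f(g)$ is fixed by $\mathsf P\cap\mathsf N'$. Cuspidality of $\rho|_{\mathsf M}$ therefore forces $\mathsf M\subset\mathsf Q'$. As $\mathsf M$ has corank one, $\mathsf Q'$ is $\mathsf P$ or $\bar{\mathsf P}$. The first is excluded by $\rho^{\mathsf U}=0$. Hence $g\mathsf Qg^{-1}=\bar{\mathsf P}$. This has two consequences.

- **(a)** If $R^{\mathsf N}\neq0$, then $\mathsf Q$ is conjugate to $\bar{\mathsf P}$.
- **(b)** Every function in $R^{\bar{\mathsf U}}$ is supported on $\mathsf P\bar{\mathsf P}=\mathsf P\bar{\mathsf U}$. So $\dim R^{\bar{\mathsf U}}=\dim\rho$.

Suppose that $R$ has no cuspidal constituent. By (a), it is generated by $R^{\bar{\mathsf U}}$, so the natural map

$$R':=\operatorname{Ind}_{\bar{\mathsf P}}^{\mathsf G}\bigl(R^{\bar{\mathsf U}}\bigr)\longrightarrow R$$

is surjective. Both sides have the same dimension, by (b) and $|\mathsf P|=|\bar{\mathsf P}|$. Thus $R'\cong R$.

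By (1), with $\mathsf P$ and $\bar{\mathsf P}$ exchanged, $R'$ contains a $\mathsf U$-fixed function whose support is $\bar{\mathsf P}\mathsf U$. By (a), $\mathsf P$ is then conjugate to $\bar{\mathsf P}$, so some translate of this function is fixed by $\bar{\mathsf U}$. The support of this translate consists of $|\mathsf U|>1$ cosets of $\bar{\mathsf P}$. But the functions in $R'$ supported on the single coset $\bar{\mathsf P}$ already form a space of $\bar{\mathsf U}$-fixed vectors of dimension $\dim\rho$. Hence $\dim (R')^{\bar{\mathsf U}}>\dim\rho$, contradicting (b). ∎

## 4. Proof of Theorem B

Let $(\tau,V)$ be typical for the depth-zero class $\mathfrak s=[M,\sigma]_G$, and let $d$ be the corank of $M$. Put

$$\Pi=\text{c-Ind}_K^G\,\tau,\qquad \Pi_y=\Pi^{G_y^+},\qquad V_y=V^{K\cap G_y^+}\qquad(y\in\mathcal B).$$

Since $G_x^+$ is normal in $K$ and $\tau$ is irreducible, it suffices to prove that $V_x\neq0$. We need two observations.

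**Lemma 2.** *If $\Pi_y$ has an irreducible cuspidal constituent, then $\dim y=d$. If $\dim y=d$, then $\Pi_y$ is cuspidal. There is a point $z$ with $\dim z=d$ and $V_z\neq0$.*

*Proof.* Each nonzero Bernstein component of $\Pi$ is a finitely generated quotient of $\Pi$. It therefore has an irreducible quotient, which contains $\tau$ by Frobenius reciprocity. Since $\tau$ is typical, the only nonzero component is that of $\mathfrak s$. An irreducible constituent of $\Pi_y$ occurs in some irreducible subquotient of $\Pi$. If that constituent is cuspidal, (D2) shows that $L_y$ is conjugate to $M$, so $\dim y=d$.

If $\Pi_y\neq0$, choose $y'\succeq y$ of maximal dimension with $\Pi_{y'}\neq0$. By (B1), $\Pi_{y'}$ is cuspidal, so $\dim y'=d$. When $\dim y=d$, the points $y$ and $y'$ lie in the same facet. This proves the second assertion.

By (D1) and the previous paragraph, $\Pi_y\neq0$ for some $y$ with $\dim y=d$. The translates of $V$ span $\Pi$, so $e_{G_y^+}gV\neq0$ for some $g\in G$. For $z=g^{-1}y$ we get $e_{G_z^+}V\neq0$. Since $e_{G_z^+}=e_{G_z^+}e_{K\cap G_z^+}$, it follows that $V_z\neq0$. ∎

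**Lemma 3.** *Let $y\neq x$, and let $y'$ be a point of the open segment $(x,y)$ with $y\preceq y'$. Let $\mathsf P=G_{y'}/G_y^+$, with unipotent radical $\mathsf U$. Then $\mathsf P$ is the image of $K\cap G_y$ in $\mathsf G_y$. In particular $\mathsf P$ acts on $V_y$, and*

$$V_y^{\mathsf U}=V_{y'},\qquad \operatorname{Ind}_{\mathsf P}^{\mathsf G_y}V_y\subset\Pi_y.$$

*Proof.* The group $K\cap G_y$ fixes $x$ and $y$, hence also $y'$. Its image thus normalises $\mathsf P$. Parabolic subgroups are self-normalising, so the image lies in $\mathsf P$.

For the reverse inclusion, apply (B2) in an apartment containing $x$ and $y$. Let $a$ be an affine root with $a(y')\geq0$. Then $a(y)\geq0$. If $a(y)>0$, then $U_a\subset G_y^+$. If $a(y)=0$, then $a(x)\geq0$, so $U_a\subset K\cap G_y$. Hence $G_{y'}\subset(K\cap G_y)G_y^+$.

The preimage of $\mathsf U$ in $K\cap G_y$ is $K\cap G_{y'}^+$, which gives the first formula. For the second, the functions in $\Pi$ supported on $KG_y$ form the representation $\operatorname{Ind}_{K\cap G_y}^{G_y}V$. Its space of $G_y^+$-fixed vectors is $\operatorname{Ind}_{\mathsf P}^{\mathsf G_y}V_y$. ∎

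Now suppose, for a contradiction, that $V_x=0$. Take $z$ as in Lemma 2, and let $C$ be its facet. Choose an apartment containing $C$ and $x$, and let $E$ be the affine span of $C$ in it. Then $E$ has dimension $d$ and is a union of facets.

**Step 1: $x$ lies in $E$.** Apply Lemma 3 at $z$, with a nearby point $z'\in(x,z)$. The representation $\operatorname{Ind}_{\mathsf P}^{\mathsf G_z}V_z\subset\Pi_z$ is cuspidal by Lemma 2. Since $V_z\neq0$, the embedding (1) shows that $\mathsf P$ cannot be proper. By (B1), $z'\in C$. Hence $E$ contains the line through $z$ and $z'$, and so contains $x$.

**Step 2: choose a generic segment.** Each facet in $E$ of dimension at most $d-2$ spans, together with $x$, a proper affine subspace of $E$. These countably many subspaces do not cover $C$, which is open in $E$. Moving $z$ within $C$ does not change $V_z$, so we may take $z$ outside all of them. Then

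$$\dim y\in\{d-1,d\}\quad\text{for all }y\in(x,z].\tag{2}$$

**Step 3: cross one wall.** If $y\preceq y'$, then $V_{y'}\subset V_y$. The condition $V_y=0$ is therefore open in $y$. Hence among the points of $[x,z]$ with $V_y\neq0$ there is one nearest to $x$. Call it $y$. By assumption, $y\neq x$.

Take $y'$ and $\mathsf P=\mathsf M\mathsf U$ as in Lemma 3. By the choice of $y$,

$$V_y\neq0,\qquad V_y^{\mathsf U}=V_{y'}=0.$$

So $\mathsf U\neq1$, and $\dim y'>\dim y$. By (2), $\dim y=d-1$ and $\mathsf P$ has corank one.

By (B1), the opposite parabolic subgroup $\bar{\mathsf P}$ corresponds to a point $y''\succeq y$ with $\dim y''=d$. From (1) and Lemma 3 we obtain

$$V_y|_{\mathsf M}\hookrightarrow\Pi_y^{\bar{\mathsf U}}=\Pi_{y''}.$$

The right side is a cuspidal representation of $\mathsf G_{y''}\cong\mathsf M$, by Lemma 2. Thus $\rho=V_y$ satisfies all the hypotheses of Lemma 1, and $\operatorname{Ind}_{\mathsf P}^{\mathsf G_y}V_y\subset\Pi_y$ has an irreducible cuspidal constituent. Since $\dim y=d-1$, this contradicts Lemma 2. Theorem B is proved. ∎

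## 5. Proof of Theorem A

In this section $G$ may be any split reductive group.

**Position of $K$.** Write $K=G_x$. Choose a maximal split torus $T\subset M$ with $T(\mathfrak o)\subset K_M$. Then $T(\mathfrak o)$ fixes $x$. For $q\geq4$, the fixed-point set of $T(\mathfrak o)$ is the apartment of $T$ [T, 3.6.1], so $x$ lies in that apartment. This is our only use of a hypothesis on $q$.

We have $K\cap M=K_M$ by maximality. Let $\lambda$ be a cocharacter of $T$ defining $P$, with centraliser $M$. For $y=x+\varepsilon\lambda$ with $\varepsilon>0$ small, we have $G_y=P(1)$, $L_y=M$ and $\mathsf G_y=K_M/K_M^+$.

The representation $\tau_M$ is cuspidal. Otherwise $\sigma$ would contain a cuspidal representation at a facet of positive dimension in the reduced building of $M$, and (D2) would contradict the supercuspidality of $\sigma$.

**Two familiar properties of $\sigma$.** Let $Z$ be the centre of $M$. The Cartan decomposition $M=K_MTK_M$ shows that the normaliser of $K_M$ in $M$ is $ZK_M$.

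(i) *Every irreducible representation $\sigma'$ of $M$ containing $\tau_M$ is an unramified twist of $\sigma$.* By (D3), both $\sigma$ and $\sigma'$ are compactly induced from extensions of $\tau_M$ to $ZK_M$. Two such extensions differ by a character of $Z/(Z\cap K_M)$, and this extends to an unramified character of $M$.

(ii) *We have $\sigma^{K_M^+}=\tau_M$.* Let $W\subset\sigma$ be the space of $\tau_M$. The subspaces $ktW$, for $k\in K_M$ and $t\in T$, span $\sigma$. If $t\in Z\,T(\mathfrak o)$, then $ktW=W$. Otherwise, the roots $\alpha$ of $M$ with $|\alpha(t)|<1$ define the unipotent radical $N$ of a proper parabolic subgroup of $M$, and $t(N\cap K_M)t^{-1}\subset K_M^+$. Cuspidality gives $e_{N\cap K_M}W=0$, so $e_{K_M^+}ktW=0$. Hence $e_{K_M^+}\sigma=W$.

**The constituents are typical.** Let $\tau$ be an irreducible subrepresentation of $\operatorname{Ind}_{P(1)}^K\tau_M$. An irreducible representation of $G$ containing $\tau$ also contains $(P(1),\tau_M)$, by Frobenius reciprocity. It belongs to $\mathfrak s$ by (D2) and (i).

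**Every typical representation is a constituent.** Let $\tau$ be $\mathfrak s$-typical. It occurs in an irreducible quotient of $\text{c-Ind}_K^G\,\tau$, and hence in some $i_P^G(\sigma\otimes\chi)$. By Theorem B, $\tau$ is trivial on $K^+$. The Iwasawa decomposition $G=PK$ and (ii) now give

$$\tau\subset\bigl(\operatorname{Ind}_{P\cap K}^K\sigma\bigr)^{K^+}=\operatorname{Ind}_{P(1)}^K\bigl(\sigma^{K_M^+}\bigr)=\operatorname{Ind}_{P(1)}^K\tau_M.$$

This proves Theorem A. ∎

## References

[B] J. Bernstein (rédigé par P. Deligne), *Le "centre" de Bernstein*, in Représentations des groupes réductifs sur un corps local, Hermann, 1984, 1–32.

[BT] F. Bruhat and J. Tits, *Groupes réductifs sur un corps local* I, II, Publ. Math. IHÉS 41 (1972) and 60 (1984).

[C] W. Casselman, *The restriction of a representation of $\mathrm{GL}_2(k)$ to $\mathrm{GL}_2(\mathfrak o)$*, Math. Ann. 206 (1973), 311–318.

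[H] G. Henniart, *Sur l'unicité des types pour $\mathrm{GL}_2$*, appendix to a paper of C. Breuil and A. Mézard, Duke Math. J. 115 (2002), 205–310.

[L1] P. Latham, *The unicity of types for depth-zero supercuspidal representations*, Represent. Theory 21 (2017); arXiv:1606.01691.

[L2] P. Latham, *Typical representations, parabolic induction and the inertial local Langlands correspondence*, arXiv:2101.04900.

[LN] P. Latham and M. Nevins, *Typical representations via fixed point sets in Bruhat–Tits buildings*, Represent. Theory 25 (2021), 1021–1048.

[MN] A. K. Mondal and S. Nadimpalli, *On typical representations for depth-zero components of split classical groups*, arXiv:1810.01774.

[Mo] L. Morris, *Level zero $G$-types*, Compositio Math. 118 (1999), 135–157.

[MP] A. Moy and G. Prasad, *Jacquet functors and unrefined minimal $K$-types*, Comment. Math. Helv. 71 (1996), 98–121.

[N] S. Nadimpalli, *Typical representations for level zero Bernstein components of $\mathrm{GL}_n(F)$*, J. Algebra 469 (2017); arXiv:1908.03392.

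[P] V. Paškūnas, *Unicity of types for supercuspidal representations of $\mathrm{GL}_N$*, Proc. London Math. Soc. 91 (2005), 623–654.

[T] J. Tits, *Reductive groups over local fields*, Proc. Sympos. Pure Math. 33, Part 1, Amer. Math. Soc., 1979, 29–69.
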